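\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Enlarged spectral problems\\ and continual classes: a criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sakovich showed by an example that Ma's method of enlarging spectral
problems can give a class of evolution systems which contains an arbitrary
function, and hence nonintegrable systems. We find the exact number of such
functions for every spectral matrix that is rational in the parameter and
has fixed poles. In particular, when a matrix $U_0+\lambda U_1$ with a
discrete hierarchy is enlarged by columns of new variables, no arbitrary
function appears if and only if $\det U_1\neq0$. We also find exactly how
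many variables a gauge transformation can remove from an enlarged problem.
In the original example, nonintegrability is extended from ten values of
the coupling constant to all values but one.
\end{abstract}

\section{Introduction}

Ma \cite{Ma1,Ma2} constructed integrable couplings from Lax pairs
$\Psi_x=X\Psi$, $\Psi_t=T\Psi$ with block triangular matrices
\begin{equation}\label{block}
X=\begin{pmatrix}U&A\\0&\tilde U\end{pmatrix},\qquad
T=\begin{pmatrix}V&B\\0&\tilde V\end{pmatrix}.
\end{equation}
The diagonal blocks belong to a known integrable equation, and $A$ carries
new dependent variables. In the original method $\tilde U=\tilde V=0$; other
diagonal blocks were used later \cite{MXZ,MM}. The coupled system is read
off from the zero-curvature representation (ZCR)
\begin{equation}\label{zcr}
D_tX=\nabla T,\qquad \nabla Y=DY-[X,Y],
\end{equation}
where $D$ and $D_t$ are the total derivatives in $x$ and $t$.

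Sakovich \cite{Sak0} examined the enlargement
\begin{equation}\label{kdv}
X=\begin{pmatrix}0&1&p\\u+\lambda&0&q\\0&0&0\end{pmatrix}
\end{equation}
of the Korteweg--de~Vries (KdV) problem. He found that the systems it
represents form a continual class, that is, a class containing an arbitrary
function. He exhibited ten of them which fail the Painlev\'e test, and he
traced the effect to a gauge transformation that merges $p$ and $q$.

A matrix $X$ without a parameter always gives a continual class
\cite{Sak1}. Matrices with a parameter have been treated one at a time
\cite{Sak0,Sak1,Sak2}, and it was suggested in \cite{Sak3} that a continual
class then signals two variables which can be merged. Butler and Hay
\cite{BH} use removable variables and excess freedom as two tests for fake
Lax pairs, which they present as sufficient but not necessary. Gauge
simplification of differential-difference Lax pairs is studied in
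\cite{Igo}. We know of no earlier result that decides, for a general
parameter-dependent $X$, whether the class is continual, how many arbitrary
functions it contains, or how many variables can be removed.

The present paper answers the first two questions for all matrices rational
in $\lambda$ with fixed poles, and the third for enlargements linear in the
new variables.

In section~\ref{s2}, we complete the analysis of the family of systems
studied in \cite{Sak0}. In section~\ref{s3}, we prove that the number $d$ of
arbitrary functions equals the number of independent $\lambda$-free
differential relations among the characteristic matrices of $X$. In
section~\ref{s4}, we show that the poles of the closure equations limit the
number of variables a spectral problem can carry, and that $d$ can be found
in finitely many steps. In section~\ref{s5}, we obtain a formula for $d$ and
a necessary and sufficient condition for $d=0$ for polynomial enlargements
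of any size and degree. In section~\ref{s6}, we prove that the largest
number of removable variables is $d$ or $d-1$, and determine which.
Section~\ref{s7} sums up the results and their limits.

\section{Singularities and symmetries}\label{s2}

Let us start with the family represented by \eqref{kdv} in \cite{Sak0}:
\begin{equation}\label{fam}
\begin{split}
u_t&=u_{xxx}-6uu_x,\qquad p_t=4p_{xxx}-(k+2)up_x,\\
q_t&=4q_{xxx}-6uq_x-3qu_x+(k-4)up_{xx}+(k-1)u_xp_x .
\end{split}
\end{equation}
With $v=p_x+q$, the last equation becomes $v_t=4v_{xxx}-6uv_x-3u_xv$. Put
$\kappa=k+2$. If $\kappa=0$, a linear equation for $p$ splits off from the
G\"urses--Karasu system for $u,v$. That system passes the Painlev\'e test
\cite{Sak4}, and all higher KdV flows extend to its symmetries
\cite{GK,Kup}. From now on $\kappa\neq0$.

We first apply the Painlev\'e test \cite{WTC}, taking $v=0$. Write
$\kappa=2(b+1)(b+2)$ with $\operatorname{Re}b\ge-3/2$, so that $b\neq-1$.
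For $u=2(x-x_0)^{-2}$ we have the solution $p=(x-x_0)^{-b}$, and for $b=0$
also $p=\log(x-x_0)$. Hence there is a movable branch point unless $b$ is a
positive integer.

For positive integer $b$, substitute $u=\sum u_i(t)\phi^{i-2}$ and
$p=\sum p_i(t)\phi^{i-b}$, where $\phi_x=1$. The KdV equation gives $u_0=2$,
$u_1=u_3=0$, $u_2=-\phi_t/6$ and $u_5=\phi_{tt}/36$. The equation for $p$
gives
\begin{multline}\label{rec}
4n(b-n)(2b+3-n)\,p_n=p_{n-3,t}
+\Bigl(\frac\kappa6-1\Bigr)(b+2-n)\phi_t\,p_{n-2}\\
+\kappa\sum_{i=4}^n(n-b-i)u_ip_{n-i}.
\end{multline}
For $b=1$ we get $p_2=-\phi_tp_0/24$ and $p_3=-p_{0,t}/48$, and then $n=5$
requires $\frac38p_0\phi_{tt}=0$, as in \cite{Sak0}.

All $b\ge2$ are settled by a positivity argument. Take the exact solution
$u=2\phi^{-2}-1/6$ with $\phi=x+t$, and take $p_0=e^t$. The sum in
\eqref{rec} disappears, and $\kappa/6-1>0$. Therefore $p_1=0$, and by
induction $p_n$ is a positive multiple of $e^t$ for $2\le n<b$. At $n=b$ the
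left-hand side of \eqref{rec} vanishes while the right-hand side is
positive. Thus logarithms are unavoidable.

Next we study symmetries which are polynomials, with constant coefficients,
in $u,v,p$ and their derivatives. We use the symbolic method
\cite{SW,MNW} in the form of an amplitude on a resonant manifold \cite{ZS}.
Order five is covered by Kupershmidt's list \cite{Kup}; here the order is
arbitrary.

Suppose that the first component of a symmetry contains the monomial
$D^nu$. The system is invariant under the KdV scaling and under separate
scalings of $p$ and $v$, so we may pass to a homogeneous part of the
symmetry. This gives
\begin{equation}\label{sym}
u_\tau=D^nu+F,\qquad p_\tau=cD^np+G,
\end{equation}
where $F$ consists of nonlinear terms in $u$ alone, and every term of $G$ is
linear in $p$, contains $u$, and does not contain $v$.

Introduce symbols $E_0,E_1,E_2$ with $E_i^2=0$, on which derivatives act as
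on $E_0=\exp(\eta x+4\eta^3t+c\eta^n\tau)$ and
$E_i=\exp(\xi_ix+\xi_i^3t+\xi_i^n\tau)$, $i=1,2$. Put $\theta=\xi_1+\xi_2$
and $\Delta=(\theta+2\eta)^2+\xi_1\xi_2$. The equations for $u_t$ and $p_t$
are solved by
\begin{equation}\label{exp}
u=E_1+E_2+\alpha E_1E_2,\qquad
p=E_0(1+\beta_1E_1+\beta_2E_2+\beta E_1E_2)
\end{equation}
with
\begin{gather*}
\alpha=\frac2{\xi_1\xi_2},\qquad
\beta_i=\frac{\kappa\eta}{3\xi_i(\xi_i+2\eta)^2},\qquad
\beta=\frac{\kappa\eta J}{3\theta\Delta},\\
J=\frac2{\xi_1\xi_2}
+\frac\kappa3\sum_{i=1}^2\frac{\eta+\xi_i}{\xi_i(\xi_i+2\eta)^2}.
\end{gather*}
The expressions \eqref{exp} solve \eqref{sym} as well. Indeed, the residual
of \eqref{sym} satisfies the linearized $t$-equations and has no terms of
degree one in the $E_i$. A nonzero coefficient of lowest degree would have
to be annihilated by one of the nonzero factors $\xi_1\xi_2\theta$,
$\xi_i(\xi_i+2\eta)^2$, $\theta\Delta$.

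The coefficient of $E_0E_1$ in \eqref{sym} shows that
$(\xi_1^n+c\eta^n-c(\xi_1+\eta)^n)\beta_1$ is a polynomial. The pole at
$\xi_1=-2\eta$ must cancel, so $(-2)^n+c-(-1)^nc=0$. Hence $n$ is odd and
$c=2^{n-1}$. The coefficient of $E_0E_1E_2$ shows that $\Omega\beta$ is a
polynomial in $\xi_i,\eta,\alpha,\beta_i$, where
$\Omega=\xi_1^n+\xi_2^n+c\eta^n-c(\theta+\eta)^n$. Therefore $\Omega J=0$ on
the curve
\[
\xi_1=1,\qquad \xi_2=-z^2,\qquad 2\eta=z^2+z-1,
\]
along which $\Delta=0$. On this curve $J$ has a double pole at $z=1$,
because $\kappa\neq0$. So $J\not\equiv0$, and
\[
\Omega=1-z^{2n}-\tfrac12\bigl((1-z-z^2)^n+(1+z-z^2)^n\bigr)\equiv0 .
\]
For $n>1$ the coefficient of $z^2$ is $-n(n-3)/2$, whence $n=3$. We have
proved the following.

\begin{thm}\label{t1}
The system \eqref{fam} with $k\in\CC$ passes the Painlev\'e test if and only
if $k=-2$. For $k=-2$ every higher KdV flow extends to a polynomial symmetry
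of \eqref{fam}. For $k\neq-2$ no KdV flow of order five or more does.
\end{thm}

\section{Continual classes}\label{s3}

Let us now describe the class represented by a general matrix $X$ with
dependent variables $u^1,\dots,u^m$.

All considerations are local. Let $K$ be the field of meromorphic functions
of $x,t$ and finitely many $u^a_j=D^ju^a$, on a connected domain. The kernel
of $D$ is the field $K_0$ of functions of $t$. Let $R=K\otimes_\CC\CC(\lambda)$
be the ring of rational functions of $\lambda$ over $K$ whose poles are
\emph{fixed}, that is, lie in $\CC\cup\{\infty\}$. We take $X$ and $T$ from
$M=R\otimes\mathfrak g$, where $\mathfrak g$ is a matrix Lie algebra. The
matrix $X$ may contain $x$ and derivatives of any order, but not $t$
explicitly. We call $f\in K^m$ \emph{represented} if \eqref{zcr} holds for
some $T\in M$ by virtue of $u_t=f$. Such $f$ form a vector space over $K_0$.

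Let $\DD=K[D]$ be the ring of differential operators with coefficients
\emph{independent of} $\lambda$. It acts on $M$, with $D$ acting as
$\nabla$. The rank of a $\DD$-module is the largest number of its
$\DD$-independent elements. The ring $\DD$ is a simple, left and right
Euclidean domain, so the following standard facts hold
\cite[Ch.~3]{Jac}, \cite[Ch.~8]{Cohn}. They are used in a similar way in
linear control theory \cite{Fli}.
\begin{itemize}
\item[(F1)] Rank is additive in short exact sequences. A submodule of
$\DD^m$ is free of rank at most $m$. Hence a submodule of a module with $m$
generators has $m$ generators.
\item[(F2)] Let a module of rank $r$ have $m$ generators. An invertible
matrix over $\DD$ changes them into generators $a_1,\dots,a_m$ such that the
module is $\bigoplus_j\DD a_j$, the first $r$ summands are free, the next one
(if $r<m$) has finite dimension over $K$, and the others vanish. The
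finite-dimensional summand is the torsion submodule.
\end{itemize}
Integration by parts takes the form
\begin{equation}\label{parts}
g\,(PY)-P^\dagger(g)\,Y\in\nabla(\DD Y),\qquad g\in K,\ P\in\DD,\ Y\in M,
\end{equation}
where $P^\dagger$ is the formal adjoint. It turns \eqref{zcr} into the
characteristic form \cite{Mar,Sak1}
\begin{equation}\label{char}
\sum_af_aC_a=\nabla H,\qquad
C_a=\sum_j(-\nabla)^j\frac{\partial X}{\partial u^a_j}.
\end{equation}
Here $H-T$ lies in a finite-dimensional $K$-space that depends only on $X$.

We need one elementary observation:
\begin{equation}\label{dbr}
\text{if $gY$ lies in the image of $\nabla$ for every $g\in K$, then $Y=0$.}
\end{equation}
To see this, let $j$ exceed the differential orders of $X$ and $Y$, and let
$(u^1_j)^2Y=\nabla H$. The order of $H$ is less than $j$, since otherwise
$\nabla H$ would have order greater than $j$. Then $\nabla H$ is affine in
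$u^1_j$, and so $Y=0$.

Define the characteristic module $N$ and the \emph{defect} $d$ of $X$ by
\begin{equation}\label{def}
N=\DD C_1+\dots+\DD C_m,\qquad d=m-\rank N .
\end{equation}
A gauge transformation $X'=GXG^{-1}+(DG)G^{-1}$ conjugates all the matrices
$\nabla^iC_a$ by $G$ \cite{Mar,Sak1}. Thus $d$, and $N$ up to isomorphism,
are gauge invariants.

By (F1), the relations $\sum_aP_aC_a=0$ with $P_a\in\DD$ form a free module
of rank $d$. Let the rows of a $d\times m$ matrix $P$ be a basis of it, and
put $Q=P^\dagger$. By \eqref{parts}, $f=Qg$ satisfies \eqref{char} for every
$g\in K^d$.

Conversely, let $Q'$ be a column of operators such that $Q'g$ is represented
for all $g\in K$. By \eqref{parts} and \eqref{dbr},
$\sum_a(Q'_a)^\dagger C_a=0$. So the row $(Q')^\dagger$ is a combination of
the rows of $P$, and $Q'=QQ''$ for some operator $Q''$.

It remains to see what is left modulo $QK^d$. Confine the poles of $T$ to a
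finite set and bound their orders. Then $H$ ranges over a finite-dimensional
$K$-space $W$. By \eqref{char}, the class of $H$ in $M/N$ is annihilated by
$\nabla$. Elements annihilated by $\nabla$ and independent over $K_0$ are
independent over $K$: otherwise, take a shortest relation with one
coefficient equal to $1$ and differentiate it. So the classes of $H$ span a
space of dimension at most $\dim W$ over $K_0$.

If the class of $H$ is zero, then $H=\sum_aF_aC_a$ with $F_a\in\DD$, and
\eqref{char} is a relation among the $C_a$. Hence
$f_a-D\circ F_a=\sum_jG_jP_{ja}$ for some $G_j\in\DD$. Taking adjoints and
applying them to the function $1$, we get $f=Qg$ with $g_j=G_j^\dagger(1)$.
This proves the next theorem.

\begin{thm}\label{t2}
Let $X$ have defect $d$. There is an $m\times d$ differential operator $Q$
of rank $d$ with the following properties.
\begin{itemize}
\item[(a)] If $f$ is represented, so is $f+Qg$ for every $g\in K^d$.
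\item[(b)] Every linear differential operator all of whose values are
represented has the form $QQ''$.
\item[(c)] If the poles of $T$ lie in a given finite set and have bounded
orders, the represented $f$ form a finite-dimensional $K_0$-space modulo
$QK^d$.
\end{itemize}
\end{thm}

In this sense the class contains exactly $d$ arbitrary functions. We call it
\emph{continual} if $d>0$ and \emph{discrete} if $d=0$.

\section{Spectral degree}\label{s4}

Let us relate the defect to the closure equations of the cyclic basis method
\cite{Sak1,Sak2}.

Let $E$ be an $n$-dimensional space over $K(\lambda)$ with an additive
operator $\nabla$ such that $\nabla(\alpha y)=(D\alpha)y+\alpha\nabla y$.
Take vectors $e_1,e_2,\dots$ which, with their derivatives, span $E$. Build a
basis from the chains $e_a,\nabla e_a,\dots,\nabla^{n_a-1}e_a$, making each
chain as long as possible before starting the next. The closure equations
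are then
\begin{equation}\label{clos}
\nabla^{n_a}e_a=\sum_{i<n_a}\alpha_{ai}\nabla^ie_a
+(\text{terms from earlier chains}).
\end{equation}
Let $h_a(c)\ge0$ be the largest order of a pole of the coefficients
$\alpha_{ai}$ at $\lambda=c$. We define the \emph{spectral degree}
\begin{equation}\label{rho}
\rho(E)=\sum_a\ \sum_{c\in\CC\cup\{\infty\}}h_a(c).
\end{equation}
Poles which are not fixed are not counted.

Let $M\subset E$ now be any finitely generated $\nabla$-stable $R$-module
that spans $E$. We are going to prove that
\begin{equation}\label{key}
\rank_\DD M=\rho(E).
\end{equation}
In particular, $\rho(E)$ does not depend on the choice of the $e_a$. The
proof adapts the lattices used by G\'erard and Levelt \cite{GL} for irregular
singular points. Here, however, the singularities are in a parameter on
which $D$ does not act.

Since $R$ is a principal ideal domain, we may assume that $M=R^n$,
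$E=K(\lambda)^n$ and $\nabla=D-\UU$, where $\UU$ is a matrix over $R$.

First fix $c$. Let $O_c\subset K(\lambda)$ be the ring of functions regular
at $c$, and let $\pi=\lambda-c$, or $\pi=1/\lambda$ if $c=\infty$. A lattice
is a finitely generated $O_c$-module $\Lambda$ that spans $E$. Put
\[
\Lambda^0=\Lambda,\qquad \Lambda^{j+1}=\Lambda^j+\nabla\Lambda^j,\qquad
\delta_j=\dim_K\Lambda^{j+1}/\Lambda^j .
\]
The operator $\nabla$ induces a $K$-linear map of $\Lambda^{j+1}/\Lambda^j$
onto $\Lambda^{j+2}/\Lambda^{j+1}$. So the $\delta_j$ do not increase, and
they reach a limit $\delta(c)$. Any other lattice lies between
$\pi^i\Lambda$ and $\pi^{-i}\Lambda$ for some $i$. These inclusions persist
for all $j$, because $D\pi=0$. Hence $\delta(c)$ does not depend on the
lattice.

Now choose lattices $\Lambda_c\supset O_c^n$, with equality for all but
finitely many $c$, and put
\[
\Gamma_j=\{y\in R^n:\ y\in\Lambda_c^j\text{ for all }c\in\CC\cup\{\infty\}\}.
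\]
By partial fractions, the map $R^n\to\bigoplus_cE/O_c^n$ which takes
principal parts is onto, with kernel $K^n$. Therefore
$\dim\Gamma_j=n+\sum_c\dim\Lambda_c^j/O_c^n$, where only a fixed finite set
of points contributes. For large $j$ this gives
$\dim\Gamma_{j+1}/\Gamma_j=\sum_c\delta(c)$. Moreover,
\begin{equation}\label{gen}
\Gamma_{j+1}=\Gamma_j+\nabla\Gamma_j\qquad(j\ge1).
\end{equation}
Indeed, let $y\in\Gamma_{j+1}$. At each $c$ write $y=y'_c+\nabla y''_c$ with
$y'_c,y''_c\in\Lambda_c^j$. Choose $y',y''\in\Gamma_j$ with the same
principal parts as $y'_c,y''_c$. Then $y-y'-\nabla y''$ lies in
$O_c^n+\nabla O_c^n\subset\Lambda_c^1$ for every $c$, and hence in
$\Gamma_1\subset\Gamma_j$.

If a $\DD$-module is generated by a finite-dimensional space $W$, its rank
is the limit of $j^{-1}\dim(W+\nabla W+\dots+\nabla^jW)$. This is clear for
the generators in (F2), and the filtrations given by two sets of generators
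are contained in shifts of each other. So \eqref{gen} gives
$\rank\DD\Gamma_1=\sum_c\delta(c)$. Every finite subset of $M$ lies in
$\Gamma_1$ for suitable lattices. Consequently,
\begin{equation}\label{sum}
\rank M=\rank\DD\Gamma_1=\sum_c\delta(c)
\end{equation}
for every choice of the lattices, including $\Lambda_c=O_c^n$.

Suppose next that there is only one chain, starting from $e$, and put
$h=h_1(c)$. The operator $L=\pi^h(D^n-\sum_i\alpha_{1i}D^i)$ belongs to
$O_c[D]$ and is nonzero modulo $\pi$. Let $\Lambda$ be spanned by
$e,\dots,\nabla^{n-1}e$. Then $\Lambda^{j+1}/\Lambda^j$ is generated by
$\nabla^{n+j}e$, and $D^jLe=0$ shows that $\pi^h$ annihilates it.

Conversely, let $\alpha\nabla^{n+j}e\in\Lambda^j$ with $0\neq\alpha\in O_c$.
Then $Pe=0$ for some $P\in O_c[D]$ with leading coefficient $\alpha$.
Division gives $P=P'L$ with $P'\in K(\lambda)[D]$. The ring
$O_c[D]/\pi=\DD$ has no zero divisors, so $P'$ has no pole at $c$. Hence
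$\pi^h$ divides $\alpha$. Thus $\delta_j=h$ for all $j$, and \eqref{sum}
gives \eqref{key} for one chain.

In general, let $E_a$ be the span of the first $a$ chains. The one-chain
case applies to $(M\cap E_a)/(M\cap E_{a-1})\subset E_a/E_{a-1}$, and
additivity of rank completes the proof of \eqref{key}.

Return to the matrix $X$. Let $E$ be the $K(\lambda)$-span of all
$\nabla^iC_a$, take $e_a=C_a$, and write $\rho(X)=\rho(E)$. Applying
\eqref{key} to $RN$, we get $\rank N\le\rho(X)$. If $\rank N=0$, then $N$ is
finite-dimensional over $K$. In that case $RN$ is a sum of
finite-dimensional $\DD$-modules $\varphi(\lambda)N$ with
$\varphi\in\CC(\lambda)$, and so $\rho(X)=0$. We arrive at the following
result.

\begin{thm}\label{t3}
A matrix $X$ with $m$ dependent variables has defect $d\ge m-\rho(X)$, and
$d=m$ if and only if $\rho(X)=0$. In particular, the class is continual
whenever $m>\rho(X)$. For $m=1$ the class is discrete if and only if some
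coefficient of the closure equation has a pole at a fixed point
$\lambda\in\CC\cup\{\infty\}$.
\end{thm}

The proof also yields $d$ in finitely many steps. Choose the lattices so
that $C_a\in\Gamma_1$, and increase $j\ge1$ until
$\dim\Gamma_{j+1}/\Gamma_j=\rho(X)$. Take a basis of $\Gamma_{j+1}$ extending
a basis of $\Gamma_j$ as generators, and the formulas for $\nabla$ on the
latter basis as relations. The resulting module maps onto $\DD\Gamma_1$. The
map is bijective, because derivatives of the generators up to order $i$ span
at most $\dim\Gamma_{j+1}+i\rho(X)=\dim\Gamma_{j+1+i}$ dimensions. Adding
the relations $C_a=0$ gives a finite presentation of a module of rank
$\rho(X)-m+d$, and Euclidean row reduction finds this rank.

Here are three examples. For \eqref{kdv}, the closure equations are
$\nabla^2C_q=(u+\lambda)C_q$ and
$\nabla^3C_u=4(u+\lambda)\nabla C_u+2u_xC_u+\cdots$, while
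$C_p=-\nabla C_q$. So $\rho(X)=2<3$, which forces the continual class of
\cite{Sak0}.

The coupling in \cite[\S2.1]{MM} has ten variables, $\tilde U=U$, and
traceless $2\times2$ blocks quadratic in $\lambda$. On each of the two copies
of $\mathfrak{sl}_2$, the matrix $\UU=\operatorname{ad}U$ has rank two and
only a double pole at infinity. Hence $\delta_0\le4$ for each copy,
$\rho(X)\le8$, and $d\ge2$. The hierarchy constructed there thus lies in a
class with at least two arbitrary functions.

Finally, let $X=u+\lambda u^2$ be a $1\times1$ matrix. Its closure equation
$\nabla C=2\lambda u_x(1+2\lambda u)^{-1}C$ contains $\lambda$, so the
parameter is essential. But the pole is not fixed, and the class contains
all equations $u_t=D(u_x^{-1}Dg)$.

\section{Polynomial enlargements}\label{s5}

Let us apply these results to \eqref{block}, allowing any block $B$ over
$R$. We assume that $X_0=\diag(U,\tilde U)$ contains $\ell$ variables $u$ and
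has zero defect, so that the original class is discrete. Let
\begin{equation}\label{lin}
A=w_1a_1+\dots+w_\mu a_\mu ,
\end{equation}
where the $w_i$ are new variables, and the matrices $a_i$ over $R$ depend
only on $\lambda$, $x$, $u$ and derivatives of $u$. On the off-diagonal
block,
\[
\nabla=D-\UU,\qquad \UU Y=UY-Y\tilde U .
\]
The characteristic matrix of $w_i$ is $a_i$, placed in that block. Put
$N_A=\sum_i\DD a_i$. The diagonal parts of the other $\ell$ characteristic
matrices are those of $X_0$, and they are independent over $\DD$. Hence
\begin{equation}\label{split}
N\cong\DD^\ell\oplus N_A,\qquad d=\mu-\rank N_A .
\end{equation}

Now let $U$ and $\tilde U$ be polynomials in $\lambda$ of degree at most
$s$, where $s\ge1$. Denote the coefficients of $\lambda^s$ by $U_s$,
$\tilde U_s$ and $\UU_s$. Let $A$ be the general polynomial of degree
$\sigma\ge s-1$, all its coefficients being new variables. If the block has
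$\nu$ entries, then $\mu=\nu(\sigma+1)$. Let $\rho_A$ be the spectral degree
of the space of all off-diagonal blocks.

Take $\Lambda_c=O_c^\nu$. Only $c=\infty$ contributes, and
$\Lambda^1_\infty=O_\infty^\nu+\UU O_\infty^\nu$. So every element of
$\Gamma_1$ is the sum of a polynomial of degree less than $s$ and a term
$\UU z=Dz-\nabla z$ with $z\in K^\nu$. Both lie in $N_A$. Thus
$\DD\Gamma_1\subset N_A\subset R^\nu$, and \eqref{key} and \eqref{sum} give
$\rank N_A=\rho_A$.

Further, $\Lambda^1_\infty\subset\lambda^sO_\infty^\nu$, with equality
exactly when $\UU_s$ is invertible. If $\UU_s$ is singular, then
$\rho_A\le\delta_0<\nu s$. If it is invertible, then
$\Lambda^j_\infty=\lambda^{sj}O_\infty^\nu$ and $\rho_A=\nu s$. The
eigenvalues of $\UU_s$ are the differences of those of $U_s$ and
$\tilde U_s$.

Suppose, finally, that $\UU_s$ is invertible and $\sigma=s-1$. Then $\nabla$
raises the degree of a nonzero polynomial block by exactly $s$. By long
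division, every polynomial block is uniquely the sum of $\nabla Y$, with $Y$
polynomial, and a remainder of degree less than $s$. The off-diagonal part
of \eqref{zcr} is
\begin{equation}\label{off}
D_tA=\nabla B+VA-A\tilde V .
\end{equation}
For polynomial $V,\tilde V$ it therefore has exactly one solution with
polynomial $B$, in which $D_tA$ is the remainder of $VA-A\tilde V$.

For two such flows $D_t,D_\tau$ with matrices $T,\hat T$, \eqref{zcr} implies
\[
[D_t,D_\tau]X=\nabla F,\qquad F=D_t\hat T-D_\tau T-[T,\hat T].
\]
Call the original flows \emph{compatible} if they commute and the diagonal
part of $F$ vanishes, as happens in the usual hierarchies. Then
$[D_t,D_\tau]A=\nabla F_{12}$. The left-hand side has degree less than $s$,
so both sides vanish. This gives our main result on the method of Ma.

\begin{thm}\label{t4}
Let $X_0=\diag(U,\tilde U)$ have zero defect and be polynomial in $\lambda$
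of degree at most $s$, where $s\ge1$. Let $A$ be the general polynomial
block of degree $\sigma\ge s-1$, with $\nu$ entries. Then the enlarged class
contains exactly
\[
d=\nu(\sigma+1)-\rho_A
\]
arbitrary functions. It is discrete if and only if $\sigma=s-1$ and $U_s$,
$\tilde U_s$, as matrices over $K$, have no common eigenvalue. In that case
every original flow with polynomial $V,\tilde V$ has a unique extension with
polynomial $B$, and the extensions of compatible flows commute.
\end{thm}

In the setting of \cite{Sak0} we have $U=U_0+\lambda U_1$, $\tilde U=0$ and
$\sigma=0$, and the criterion reads
\begin{equation}\label{crit}
\det U_1\neq0 .
\end{equation}
It holds for the traceless AKNS matrix, in agreement with \cite{Ma1}, and it
fails for the KdV matrix. It also fails for the AKNS matrix normalized by
$U_1=\diag(1,0)$. So the outcome depends on the matrix chosen, and not only
on the original hierarchy.

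This suggests a general remedy. Replacing $U$ by $U+c\lambda^sI$ does not
change the original class, and it separates the eigenvalues for all but
finitely many $c\in\CC$. Hence, after such a shift, the enlargement with
$\sigma=s-1$ always has a discrete class and preserves compatible polynomial
hierarchies. For \eqref{kdv} it is enough to add $\lambda$ to the first two
diagonal entries.

\section{Gauge transformations}\label{s6}

Let us find how much of the defect is explained by merging variables. We
return to the general linear enlargement \eqref{lin}, with $X_0$ rational in
$\lambda$ and of zero defect. Put $r=\rank N_A=\mu-d$. Put $\varepsilon=0$ if
$N_A$ has no torsion, and $\varepsilon=1$ otherwise.

Apply (F2) over the subfield of functions of $x$, $u$ and derivatives of
$u$. The decomposition survives the extension of scalars to $K$. We get
$a_i=\sum_jP_{ij}a'_j$, where $P$ is invertible and $a'_j=0$ for
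$j>r+\varepsilon$. The differential substitution $w'=P^\dagger w$ is
invertible, and by \eqref{parts}
\[
A=\sum_{j\le r+\varepsilon}w'_ja'_j-\nabla S
\]
for some block $S$ over $R$. The gauge transformation with
\begin{equation}\label{G}
G=\begin{pmatrix}I&S\\0&I\end{pmatrix}
\end{equation}
keeps the diagonal blocks and replaces $A$ by $A+\nabla S$. Write
$w'=(v,y)$, where $v$ consists of the first $r+\varepsilon$ variables. Then
the new matrix $X'$ does not contain the $d-\varepsilon$ variables $y$.

No gauge transformation over $K(\lambda)$, triangular or not, does better.
Suppose that a transformed matrix depends on the dependent variables only
through local functions $z_1,\dots,z_l$ and their derivatives. Its variation
along a flow $f$ is, modulo the image of $\nabla$, a sum $\sum_j(Z_jf)Y_j$.
Here $Z_j=(Z_{ja})$ is the linearization of $z_j$, and the matrices $Y_j$ do
not depend on $f$. By \eqref{parts} and \eqref{dbr}, which also hold over
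$K(\lambda)$, the characteristic matrices are $\sum_jZ_{ja}^\dagger Y_j$. So
$N$ embeds in a module with $l$ generators, and by (F1) it has $l$
generators itself. Its rank is $\ell+r$. If $l=\ell+r$, these generators
satisfy no relation, and $N$ is free. By \eqref{split}, therefore,
$l\ge\ell+r+\varepsilon$.

Let $\varepsilon=0$. Then $X'$, as a matrix in $u,v$, has zero defect. As a
matrix in $u,v,y$, it has $QK^d=\{(0,0,g)\}$. Let $(f,h,g)$ be represented.
We claim that $f$ and $h$ do not contain $y$. For a component $y^a$, the
derivation
\[
\partial_i=\sum_jD^j(x^i)\frac{\partial}{\partial y^a_j},\qquad i=0,1,2,\dots,
\]
commutes with $D$ and annihilates $X'$. So $(\partial_if,\partial_ih,0)$ is
represented, with the same bounds on the poles of $T$. By
Theorem~\ref{t2}(c), these vectors span a finite-dimensional space over
$K_0$. But a nonzero differential operator has a finite-dimensional kernel
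over $K_0$, and so it cannot map all the powers $x^i$ into such a space.
Hence all derivatives of $f,h$ with respect to $y^a_j$ vanish.

It remains to find when torsion is absent. Let $\tilde U=0$, so that
$\nabla=D-U$ acts on each column separately, and let $\rho_U$ be the spectral
degree of the space of columns. Call $U$ irreducible if no gauge
transformation rational in $\lambda$ makes it block triangular. If
$\varepsilon=1$, a nonzero column $a$ of $a'_{r+1}$ generates a
finite-dimensional module $\DD a$. For irreducible $U$ this module spans all
columns over $K(\lambda)$. As in section~\ref{s4}, $R\,\DD a$ has rank zero,
and \eqref{key} gives $\rho_U=0$. Altogether we have proved the following.

\begin{thm}\label{t5}
Let \eqref{lin} be an enlargement, of defect $d$, of a matrix $X_0$ of zero
defect.
\begin{itemize}
\item[(a)] The largest number of dependent variables removable by a gauge
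transformation rational in $\lambda$ is $d-\varepsilon$. It is attained by a
transformation \eqref{G}.
\item[(b)] If $\varepsilon=0$, an invertible differential substitution turns
the represented class into the class of all systems
\[
u_t=f[u,v],\qquad v_t=h[u,v],\qquad y_t=g[u,v,y],
\]
where $(f,h)$ runs over the discrete class of the reduced matrix, and the
$d$ components of $g$ are arbitrary.
\item[(c)] If $\tilde U=0$, $U$ is irreducible and $\rho_U>0$, then
$\varepsilon=0$.
\end{itemize}
\end{thm}

Thus, in case (c), a continual class contains every evolution system with
$d$ components as a decoupled subsystem. It then contains nonintegrable
systems under any definition of integrability that passes to such
subsystems and is not satisfied by all equations.

For example, let $U$ be the companion matrix of the Gelfand--Dickey problem
$D^n\psi=(\lambda+u^0)\psi+u^1D\psi+\dots+u^{n-2}D^{n-2}\psi$, where the
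superscripts are indices and $u^{n-1}=0$. Let $A$ be a column of $n$ new
variables. The standard basis satisfies
\[
\nabla e_j=-e_{j-1}-u^{j-1}e_n\quad(j\ge2),\qquad
\nabla e_1=-(\lambda+u^0)e_n .
\]
So $N_A=\DD e_n$ is free of rank one, and \eqref{G} merges all $n$ new
variables into one. For $n=2$ this is the identity
$pe_1+qe_2=(p_x+q)e_2-\nabla(pe_2)$, which gives the transformation of
\cite{Sak0}.

The case $\varepsilon=1$ also occurs. Let $U$ be the direct sum of the KdV
matrix and the $1\times1$ zero matrix, and let $A=ve_2+ze_3$. Then
$N_A=\DD e_2\oplus Ke_3$ and $d=\varepsilon=1$. The parameter is essential
and the class is continual, with $z_t=Dg$, but no variable can be removed.
Hence the explanation suggested in \cite{Sak3} is correct under the
assumptions of Theorem~\ref{t5}(c), though not without assumptions.

\section{Conclusion}\label{s7}

The example of \cite{Sak0} is an instance of a general rule. A spectral
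problem with a discrete class has at most $\rho(X)$ dependent variables, and
each variable beyond that number brings an arbitrary function into the
class. For the method of Ma this gives the exact count of Theorem~\ref{t4},
the criterion \eqref{crit}, and a shift of the spectral matrix that makes
the criterion hold. For linear enlargements, merging of variables accounts
for all the arbitrary functions except at most one.

The results have three limits. They concern matrices rational in $\lambda$
with fixed poles. The removal of variables is established only for
enlargements linear in the new variables. Finally, we do not claim that
every member of every discrete class is integrable: what is proved in that
direction is the extension of commuting flows in Theorem~\ref{t4}.

\end{document}
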